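\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}

\numberwithin{equation}{section}

\begin{document}

\title[Fock spaces and asymptotic freeness]
{A Fock Space Proof of Asymptotic Freeness for Free Orthogonal Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Brannan and Kirkpatrick that the rescaled generators of a free orthogonal quantum group of large quantum dimension are close in distribution to a free family of generalized circular and semicircular elements. Each generator is written as the sum of a creation and an annihilation operator, and the estimate is read off from one commutation relation. Neither representation theory nor Weingarten calculus is used.
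\end{abstract}
\maketitle

\section{Introduction}

The entries of a Haar distributed $N \times N$ orthogonal matrix, multiplied by $\sqrt N$, behave for large $N$ like independent standard Gaussian variables. Banica and Collins \cite{BaCo} found the free counterpart of this fact: the rescaled generators of the quantum group $O_N^+$ converge in distribution to a free semicircular family. Brannan and Kirkpatrick \cite{BrKi} extended it to the quantum groups $O_F^+$ of Van Daele and Wang \cite{VaWa}, whose Haar states need not be traces. The role of $N$ is then played by the \textit{quantum dimension} $N_F = \Tr(F^*F)$. Their main theorem says that the $\ast$-moments of the rescaled generators $\sqrt{N_F}\,u_{ij}$ agree with those of a free family of semicircular elements and generalized circular elements \cite{Sh}, up to a weighted error of order $1/N_F$.

The proofs in \cite{BaCo, BrKi} begin with Banica's theorem \cite{Ba0}, which uses Tannaka--Krein duality to show that the non-crossing pairings index a basis of the invariant tensors. One computes the Gram matrix of this basis, expresses the Haar state through its inverse, the Weingarten matrix, and expands that inverse for large $N_F$. The result is then compared with the moment formula for free families. Malacarne \cite{Ma} has since shortened the proof of the duality theorem, and Brannan and Collins \cite{BrCo} have found the full expansion of the Weingarten matrix. All proofs of the moment estimate known to us follow this route.

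In this paper we prove the main theorem of \cite{BrKi} without any of these steps. The limiting variables are sums of a creation and an annihilation operator on a Fock space. We solve the defining relations of $O_F^+$ by operators of the same shape, and check that the vacuum state is the Haar state. In both cases the moments are computed from the relation
\[
Z_i^- Z_j^+ = F_{ji} + q_n Z_i^+ Z_j^- \qquad \text{on vectors of degree } n,
\]
with $q_n = 0$ for the free family and $|q_n| \le 2/N_F$ for $O_F^+$. A Haar moment is thus a polynomial in the $q_n$ whose constant term is the free moment, and the estimate follows. This is Theorem \ref{thm:main}. It is \cite[Theorem 5.1]{BrKi} (we use the arXiv numbering), with the same error term and with an explicit constant valid for all values of $N_F$. The two limit theorems of \cite{BrKi} for $O_F^+$ are deduced as Theorems \ref{thm:large-rank} and \ref{thm:large-qrank}. Apart from the existence of the Haar state, the proof uses only the two textbook facts about freeness recalled in Section \ref{section:prelim}. We do not discuss the further results of \cite{BrKi} on $U_F^+$ and on quantum symmetries.

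Several of our ingredients are known. The operators of Lemma \ref{lem:shifts} are the creation operators of a Temperley--Lieb subproduct system. Habbestad and Neshveyev \cite[Section 1]{HaNe} derived their relations from Wenzl's recursion \cite{We}, and our proof of the lemma is a form of Wenzl's induction. Seen through \cite{Ba0}, the representation we build from them is the regular representation in Peter--Weyl form, whose grading underlies work such as \cite{Ve} and which is familiar for $SU_q(2)$ (see \cite[Section 3]{Vo}). Our sum over Dyck words is related to the orthogonalization of Temperley--Lieb diagrams in \cite{DGG} and to the positive expansions in \cite{BrCo}. Our contribution is the observation that this representation can be constructed, and its vacuum state identified, directly from the defining relations, and that asymptotic freeness is then a matter of normal ordering.

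Section \ref{section:prelim} fixes terminology. In Section \ref{section:model} we construct the representation and compute the Haar state, and in Section \ref{section:asymptotics} we compare it with the full Fock space. Section \ref{section:freeness} contains the asymptotic freeness theorems, and ends with a by-product on operator norms.

\section{Preliminaries} \label{section:prelim}

All of the free probability we need can be found in \cite[Lectures 5 and 7]{NiSp}.

\subsection{Non-commutative probability spaces and freeness}

A \textit{non-commutative probability space} $(A,\varphi)$ consists of a unital C$^\ast$-algebra and a state. The \textit{distribution} of a family in $A$ is the list of values of $\varphi$ on words in its members and their adjoints. \textit{Convergence in distribution} means convergence of each of these values. Unital $\ast$-subalgebras of $A$ are \textit{free} if $\varphi(a_1 \cdots a_n) = 0$ whenever all $\varphi(a_s) = 0$ and the $a_s$ are taken from these subalgebras, neighbours from different ones. Elements are free if the unital $\ast$-algebras they generate are free. The distribution of a free family is determined by the distributions of its members.

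\begin{notat}
We write $[l] = \{1, \ldots, l\}$ and let $NC_2(l)$ be the set of non-crossing pairings of $[l]$. The blocks of a pairing are written $(s,t)$ with $s<t$. The standard basis of $\C^N$ is $e_1, \ldots, e_N$.
\end{notat}

\subsection{Fock spaces and generalized circular elements}

For a Hilbert space $H$, let $\mc F(H) = \C\Omega \oplus \bigoplus_{n \ge 1} H^{\otimes n}$ be the full Fock space and $\varphi_\Omega$ the vector state of $\Omega$. The creation operators $\ell(\xi): \eta \mapsto \xi \otimes \eta$ satisfy $\ell(\xi)^*\ell(\eta) = \langle \xi | \eta \rangle 1$. Let $\xi, \eta \in H$ be orthonormal and $\alpha, \beta > 0$. A self-adjoint variable distributed like $\ell(\xi) + \ell(\xi)^*$ is \textit{standard semicircular}. A variable distributed like $\alpha\ell(\xi) + \beta\ell(\eta)^*$ is \textit{$(\alpha,\beta)$-generalized circular}. The \textit{left and right variances} of a variable $x$ are $\varphi(x^*x)$ and $\varphi(xx^*)$, which in the last case equal $\alpha^2$ and $\beta^2$.

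\begin{thm}[Voiculescu, see {\cite[Lecture 7]{NiSp}}] \label{thm:fock-free}
If $(H_r)_r$ are mutually orthogonal subspaces of $H$, then the unital $\ast$-algebras generated by the sets $\{\ell(\xi) : \xi \in H_r\}$ are free with respect to $\varphi_\Omega$.
\end{thm}

\section{The free quantum groups $O_F^+$} \label{section:model}

\begin{defn}[\cite{VaWa}]
Let $N \ge 2$, $c = \pm 1$, and let $F \in \mathrm{GL}_N(\C)$ satisfy $F\bar F = c1$. Then $C(O_F^+)$ is the universal unital C$^\ast$-algebra generated by the entries of an $N\times N$ unitary matrix $U = [u_{ij}]$ with $UF = F\bar U$, where $\bar U = [u_{ij}^*]$. Its coproduct is the $\ast$-homomorphism given by $\Delta(u_{ij}) = \sum_r u_{ir} \otimes u_{rj}$.
\end{defn}

The \textit{Haar state} \cite{Wo} is the state $h$ on $C(O_F^+)$ with $(h \otimes \iota)\Delta = (\iota \otimes h)\Delta = h(\cdot)1$.

\subsection{Canonical $F$-matrices}

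By \cite{BiDeVa}, every $O_F^+$ is isomorphic to one given by a \textit{canonical} matrix
\[
F_\rho^{(c)} = \begin{pmatrix} 0 & D & 0 \\ cD^{-1} & 0 & 0 \\ 0 & 0 & 1_{N-2k} \end{pmatrix}, \qquad D = \operatorname{diag}(\rho_1, \ldots, \rho_k), \quad \rho_a > 0,
\]
where $N = 2k$ if $c = -1$. The main theorem of \cite{BrKi} is stated for these matrices. From now on we assume only that there are an involution $i \mapsto i'$ of $[N]$ and real numbers $f_i$ such that
\begin{equation} \label{eqn:F}
F_{ji} = f_i\,\delta_{j,i'}, \qquad f_if_{i'} = c, \qquad f_i = 1 \text{ if } i' = i.
\end{equation}
For $F_\rho^{(c)}$ we have $a' = a+k$, $f_a = c\rho_a^{-1}$ and $f_{a+k} = \rho_a$ when $a \le k$, and $i' = i$ when $i > 2k$.

Under \eqref{eqn:F} we have $N_F = \sum_i f_i^2 = \frac12\sum_i (f_i^2 + f_i^{-2}) \ge N \ge 2$, and the relation $UF = F\bar U$ reads
\begin{equation} \label{eqn:adjoint}
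f_i\,u_{ij}^* = f_j\,u_{i'j'} \qquad (i,j \in [N]).
\end{equation}

\begin{notat}
Following \cite{BrKi}, we write \eqref{eqn:adjoint} as $u_{ij}^\epsilon = t_F(i,j,\epsilon)u_{i_\epsilon j_\epsilon}$ for $\epsilon \in \{1,\ast\}$. Thus $i_1 = i$, $i_\ast = i'$, $t_F(i,j,1) = 1$ and $t_F(i,j,\ast) = f_j/f_i$. For $i:[l] \to [N]$, $\epsilon:[l] \to \{1,\ast\}$ and $\pi \in NC_2(l)$, we put
\[
i_\epsilon(r) = i(r)_{\epsilon(r)}, \qquad \delta_\pi^F(i) = \prod_{(s,t) \in \pi} F_{i(t)i(s)}.
\]
\end{notat}

\subsection{A Fock space representation of $C(O_F^+)$}

Put $\lambda_0 = 0$ and $\lambda_{n+1} = (N_F - \lambda_n)^{-1}$. If $0 \le \lambda_n \le 1$, then $0 < \lambda_{n+1} \le (N_F-1)^{-1} \le 2/N_F$. Hence for all $n \ge 0$,
\begin{equation} \label{eqn:lambda}
0 < \lambda_{n+1} \le 2/N_F \le 1, \qquad N_F\lambda_{n+1} = 1 + \lambda_n\lambda_{n+1}.
\end{equation}

\begin{lem} \label{lem:shifts}
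There are a Hilbert space $K = \bigoplus_{n \ge 0} K_n$, with $K_0$ spanned by a unit vector $\Omega$, and contractions $S_1, \ldots, S_N$ mapping each $K_n$ into $K_{n+1}$, such that on $K_n$:
\begin{enumerate}
\item[(a)] $S_i^*S_j = \delta_{ij} - \lambda_n f_if_j S_{i'}S_{j'}^*$;
\item[(b)] $\sum_i S_iS_i^* = 1$, if $n \ge 1$;
\item[(c)] $\sum_i f_iS_iS_{i'} = 0$;
\item[(d)] $\lambda_{n+1}\sum_i f_{i'}^2S_i^*S_i = 1$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $K_{-1} = 0$ and $K_0 = \C\Omega$. Suppose that $K_n$ and the maps $S_i:K_{n-1} \to K_n$ have been defined, with (b) on $K_n$ and (d) on $K_{n-1}$. By (d), the map
\[
V:K_{n-1} \to K_n^{\oplus N}, \qquad Vx = \sqrt{\lambda_n}\,(f_iS_{i'}x)_{i \in [N]},
\]
is an isometry. Let $K_{n+1}$ be the orthogonal complement of its range, and let the row $R = (S_1, \ldots, S_N):K_n^{\oplus N} \to K_{n+1}$ be the orthogonal projection. The identities $R^*R = 1 - VV^*$, $RR^* = 1$ and $RV = 0$ are (a) on $K_n$, (b) on $K_{n+1}$ and (c) on $K_{n-1}$. Finally, (a) and (b) give
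\[
\sum_i f_{i'}^2S_i^*S_i = N_F - \lambda_n\sum_i S_{i'}S_{i'}^* = N_F - \lambda_n
\]
on $K_n$ (also for $n=0$, as $\lambda_0 = 0$), which is (d).
\end{proof}

On the Hilbert space $\bigoplus_{n \ge 0} K_n \otimes K_n$, define bounded operators
\begin{equation} \label{eqn:model}
v_{ij} = f_{i'}T_{ij} + f_jT_{i'j'}^*, \qquad \text{where} \quad T_{ij} = \sqrt{\lambda_{n+1}}\;S_i \otimes S_j \ \text{ on } K_n \otimes K_n.
\end{equation}

\begin{prop} \label{prop:rep}
The assignment $u_{ij} \mapsto v_{ij}$ extends to a $\ast$-representation of $C(O_F^+)$.
\end{prop}

\begin{proof}
Relation \eqref{eqn:adjoint} holds because $f_iv_{ij}^*$ and $f_jv_{i'j'}$ both equal $cT_{ij}^* + f_if_jT_{i'j'}$. In $\sum_r v_{ri}^*v_{rj}$, the parts of degree $2$ and $-2$ vanish, since their first legs are $\sum_r f_{r'}S_{r'}S_r$ and its adjoint, which are zero by (c). On $K_n \otimes K_n$ there remains
\[
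\Big(\lambda_{n+1}\sum_r f_{r'}^2S_r^*S_r\Big) \otimes S_i^*S_j + \Big(\sum_r S_{r'}S_{r'}^*\Big) \otimes \lambda_nf_if_jS_{i'}S_{j'}^* = \delta_{ij},
\]
by (d), (b) and (a). Conjugation by the flip of the two legs sends $T_{ij}$ to $T_{ji}$, and hence $v_{ij}$ to $v_{j'i'}^*$. It turns the identity just proved into $\sum_r v_{i'r'}v_{j'r'}^* = \delta_{ij}$. So $[v_{ij}]$ is unitary.
\end{proof}

\subsection{Integration over $O_F^+$}

To compute moments, we name the two legs of $v_{ij}$. Let
\begin{equation} \label{eqn:legs}
X_i^+ = f_{i'}S_i, \qquad X_i^- = S_{i'}^*, \qquad Y_i^+ = S_i, \qquad Y_i^- = f_iS_{i'}^*,
\end{equation}
so that
\begin{equation} \label{eqn:split}
v_{ij} = \sqrt{\lambda_{n+1}}\;X_i^+ \otimes Y_j^+ + \sqrt{\lambda_n}\;X_i^- \otimes Y_j^- \qquad \text{on } K_n \otimes K_n.
\end{equation}
By (a) we have $S_{i'}^*S_j = \delta_{i'j} - \lambda_nf_{i'}f_jS_iS_{j'}^*$. Multiplying this by $f_{j'}$ and by $f_i$, we see that $Z = X$ and $Z = Y$ both satisfy
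\begin{equation} \label{eqn:commutation}
Z_i^-Z_j^+ = F_{ji} + q_nZ_i^+Z_j^- \qquad \text{on } K_n,
\end{equation}
with $q_n = -c\lambda_n$. In \eqref{eqn:commutation} the signs change places but the indices do not. This is why only non-crossing pairings will appear.

\begin{notat}
A word $w:[2m] \to \{+,-\}$, read from right to left, describes a path which starts at height $0$ and has steps $\pm 1$. It is a \textit{Dyck word} if the path ends at $0$ and never goes below $0$. There are $\frac{(2m)!}{m!(m+1)!}$ Dyck words of length $2m$. We write $q = (q_0, q_1, \ldots)$, $\lambda = (\lambda_0, \lambda_1, \ldots)$ and $\mathbf 1 = (1,1,\ldots)$.
\end{notat}

\begin{lem} \label{lem:ordering}
For each Dyck word $w$ of length $2m$ there are polynomials $a_{w,\pi}(q)$, $\pi \in NC_2(2m)$, which depend only on $w$ and $\pi$, have non-negative coefficients, satisfy $\sum_\pi a_{w,\pi}(\mathbf 1) \le m!$, and have the following property. Whenever operators $Z_i^\pm$ of degree $\pm 1$ on a graded space $\C\Omega \oplus K_1 \oplus K_2 \oplus \cdots$ satisfy \eqref{eqn:commutation} for some scalars $q_n$,
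\[
Z_{i(1)}^{w(1)} \cdots Z_{i(2m)}^{w(2m)}\,\Omega = \sum_{\pi \in NC_2(2m)} a_{w,\pi}(q)\,\delta_\pi^F(i)\,\Omega \qquad (i:[2m] \to [N]).
\]
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. The word $w$ ends in a minus sign followed by $n$ plus signs, where $1 \le n \le m$. Move this minus sign to the right by $n$ applications of \eqref{eqn:commutation}. The term in which it reaches $\Omega$ vanishes. There remains one term for each $s$ with $2m-n \le s < 2m$, namely
\[
\Big(\prod_{r=2m-s}^{n-1} q_r\Big)F_{i(s+1)i(s)}
\]
times a product of $2m-2$ operators applied to $\Omega$. The indices of this product are those of $i$, in their original order, with positions $s$ and $s+1$ omitted. Its signs form the Dyck word obtained from $w$ by deleting the last occurrence of $-+$. Apply the induction hypothesis to each of these $n$ products. Adding the block $(s,s+1)$ to a non-crossing pairing of the other positions gives an element of $NC_2(2m)$. We therefore get an expansion of the stated form, with coefficients summing to at most $n\,(m-1)! \le m!$.
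\end{proof}

For a Dyck word $w$ of length $2m$, let $\kappa_w(q)$ be the product which has one factor $1 + q_nq_{n+1}$ for each of the $m$ upward steps $n \to n+1$ of the path. For $\sigma, \pi \in NC_2(2m)$, put
\[
p_{\sigma,\pi} = \sum_{w \text{ Dyck}} \kappa_w\,a_{w,\sigma}\,a_{w,\pi}.
\]
These polynomials do not depend on $F$.

\begin{thm} \label{thm:moments}
Let $i,j:[l] \to [N]$. Then $h(u_{i(1)j(1)} \cdots u_{i(l)j(l)}) = 0$ if $l$ is odd, and for even $l$,
\[
N_F^{l/2}\,h(u_{i(1)j(1)} \cdots u_{i(l)j(l)}) = \sum_{\sigma,\pi \in NC_2(l)} p_{\sigma,\pi}(-c\lambda)\,\delta_\sigma^F(i)\,\delta_\pi^F(j).
\]
\end{thm}

\begin{proof}
Let $\psi$ be the state on $C(O_F^+)$ given by the vector $\Omega \otimes \Omega$ in the representation of Proposition \ref{prop:rep}. We first prove the formulas for $\psi$. Expanding each factor by \eqref{eqn:split} gives a sum over words $w:[l] \to \{+,-\}$. Only Dyck words contribute, so the odd moments vanish. The path of a Dyck word crosses each edge $\{n,n+1\}$ equally often in the two directions, and each crossing carries the scalar $\sqrt{\lambda_{n+1}}$. By \eqref{eqn:lambda}, these scalars multiply to $N_F^{-l/2}\kappa_w(-c\lambda)$. Lemma \ref{lem:ordering}, applied to each leg, now gives the formula for $\psi$.

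It remains to see that $\psi = h$. By \eqref{eqn:adjoint} and the unitarity of $U$,
\[
\sum_{r,s} u_{ar}u_{bs}F_{sr} = \sum_r u_{ar}\,f_ru_{br'} = f_{b'}\sum_r u_{ar}u_{b'r}^* = F_{ba}1 \qquad (a,b \in [N]).
\]
Every $\sigma \in NC_2(l)$ has a block of the form $(s,s+1)$. Removing such blocks one at a time, we obtain
\[
\sum_{r:[l] \to [N]} u_{i(1)r(1)} \cdots u_{i(l)r(l)}\,\delta_\sigma^F(r) = \delta_\sigma^F(i)1.
\]
Together with the formulas for $\psi$, this shows that $(\iota \otimes \psi)\Delta(x) = \psi(x)1$ for every monomial $x = u_{i(1)j(1)} \cdots u_{i(l)j(l)}$. Applying $h$ gives $\psi(x) = \psi\big((h \otimes \iota)\Delta(x)\big) = h(x)$.
\end{proof}

\begin{rem} \label{rem:variances}
For $l=2$ there is a single polynomial, $1 + q_0q_1$, and its value is $1$ because $\lambda_0 = 0$. Using \eqref{eqn:adjoint}, we find that the left and right variances of $\sqrt{N_F}\,u_{ij}$ are $f_i^{-2}$ and $f_j^2$.
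\end{rem}

\section{Large quantum dimension asymptotics} \label{section:asymptotics}

The constant terms of the polynomials $p_{\sigma,\pi}$ come from the full Fock space. In analogy with \eqref{eqn:model}, define operators on $\mc F(\C^N \otimes \C^N)$ by
\begin{equation} \label{eqn:free-model}
z_{ij} = f_{i'}\,\ell(e_i \otimes e_j) + f_j\,\ell(e_{i'} \otimes e_{j'})^* \qquad (i,j \in [N]).
\end{equation}
They satisfy \eqref{eqn:adjoint} for the same reason as the $v_{ij}$.

\begin{prop} \label{prop:comparison}
The odd moments of the $z_{ij}$ vanish. For even $l \ge 2$ and $i,j:[l] \to [N]$,
\begin{align*}
&\Big|N_F^{l/2}\,h(u_{i(1)j(1)} \cdots u_{i(l)j(l)}) - \varphi_\Omega(z_{i(1)j(1)} \cdots z_{i(l)j(l)})\Big| \\
&\qquad \le \frac{2^{l/2}\,l!}{N_F}\max_{\sigma,\pi \in NC_2(l)}|\delta_\sigma^F(i)\delta_\pi^F(j)|.
\end{align*}
\end{prop}

\begin{proof}
Identify $\mc F(\C^N \otimes \C^N)$ with $\bigoplus_n (\C^N)^{\otimes n} \otimes (\C^N)^{\otimes n}$, so that $\ell(e_i \otimes e_j) = \ell(e_i) \otimes \ell(e_j)$. Define $X^\pm_i$ and $Y^\pm_i$ by \eqref{eqn:legs}, with $\ell(e_i)$ in place of $S_i$. Then $z_{ij} = X_i^+ \otimes Y_j^+ + X_i^- \otimes Y_j^-$, and \eqref{eqn:commutation} holds with $q = 0$. Expand over Dyck words as before. The odd moments vanish, and since $\kappa_w(0) = 1$, Lemma \ref{lem:ordering} gives for $l = 2m$
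\[
\varphi_\Omega(z_{i(1)j(1)} \cdots z_{i(l)j(l)}) = \sum_{\sigma,\pi \in NC_2(l)} p_{\sigma,\pi}(0)\,\delta_\sigma^F(i)\,\delta_\pi^F(j).
\]
We compare this with Theorem \ref{thm:moments}. By \eqref{eqn:lambda}, every non-constant monomial in $q$ has modulus at most $2/N_F$ at $q = -c\lambda$. The $p_{\sigma,\pi}$ have non-negative coefficients, so
\[
\sum_{\sigma,\pi}|p_{\sigma,\pi}(-c\lambda) - p_{\sigma,\pi}(0)| \le \frac{2}{N_F}\sum_{\sigma,\pi}p_{\sigma,\pi}(\mathbf 1) \le \frac{2}{N_F}\cdot\frac{(2m)!}{m!(m+1)!}\cdot 2^m(m!)^2 \le \frac{2^m(2m)!}{N_F}. \qedhere
\]
\end{proof}

\section{Asymptotic freeness in $O_F^+$} \label{section:freeness}

Let $\Lambda \subset [N]^2$ contain exactly one point of each orbit of the involution $(i,j) \mapsto (i',j')$. By \eqref{eqn:adjoint}, the $u_{ij}$ with $(i,j) \in \Lambda$ generate $C(O_F^+)$. For $F = F_\rho^{(c)}$, the choice made in \cite{BrKi} is
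\[
\Lambda = \{(i,j) : i \le k\} \cup \{(i,j) : i > 2k,\ j \le k\} \cup \{(i,j) : i,j > 2k\},
\]
and the last of these three sets consists of the fixed points.

\begin{thm}[{\cite[Theorem 5.1]{BrKi}}] \label{thm:main}
Let $F$ be canonical, or more generally satisfy \eqref{eqn:F}. Let $\{y_{ij}\}_{(i,j) \in \Lambda}$ be a family in a non-commutative probability space $(A,\varphi)$ such that:
\begin{enumerate}
\item the family is free;
\item if $(i',j') = (i,j)$, then $y_{ij}$ is standard semicircular;
\item otherwise $y_{ij}$ is generalized circular, with the left and right variances of $\sqrt{N_F}\,u_{ij}$.
\end{enumerate}
Define the remaining $y_{ij}$ by the relation $f_iy_{ij}^* = f_jy_{i'j'}$. Then for even $l \ge 2$, all $\epsilon:[l] \to \{1,\ast\}$ and all $i,j:[l] \to [N]$,
\begin{align*}
&\Big|h\big(\sqrt{N_F}\,u_{i(1)j(1)}^{\epsilon(1)} \cdots \sqrt{N_F}\,u_{i(l)j(l)}^{\epsilon(l)}\big) - \varphi\big(y_{i(1)j(1)}^{\epsilon(1)} \cdots y_{i(l)j(l)}^{\epsilon(l)}\big)\Big| \\
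&\qquad \le \frac{D_l\,\max_{\pi,\sigma \in NC_2(l)}|\delta_\pi^F(j_\epsilon)\delta_\sigma^F(i_\epsilon)|\,\prod_{r=1}^l|t_F(i(r),j(r),\epsilon(r))|}{N_F},
\end{align*}
where $D_l = 2^{l/2}\,l!$. For odd $l$, both moments are zero.
\end{thm}

\begin{proof}
The subspaces $\operatorname{span}\{e_i \otimes e_j, e_{i'} \otimes e_{j'}\}$, $(i,j) \in \Lambda$, are mutually orthogonal, so $\{z_{ij}\}_{(i,j) \in \Lambda}$ is free by Theorem \ref{thm:fock-free}. If $(i',j') = (i,j)$, then $f_i = f_j = 1$ and $z_{ij}$ is standard semicircular. Otherwise the two vectors in \eqref{eqn:free-model} are orthonormal. Absorbing the signs of $f_{i'}$ and $f_j$ into them, we see that $z_{ij}$ is generalized circular with variances $f_{i'}^2 = f_i^{-2}$ and $f_j^2$. By Remark \ref{rem:variances} these are the variances required in (3).

Hence $\{z_{ij}\}_{(i,j) \in \Lambda}$ and $\{y_{ij}\}_{(i,j) \in \Lambda}$ have the same distribution. As the $z_{ij}$ satisfy \eqref{eqn:adjoint}, we may assume that $y_{ij} = z_{ij}$ for all $i,j$. Now substitute $u_{ij}^\epsilon = t_F(i,j,\epsilon)u_{i_\epsilon j_\epsilon}$ and $z_{ij}^\epsilon = t_F(i,j,\epsilon)z_{i_\epsilon j_\epsilon}$, and apply Proposition \ref{prop:comparison} to $i_\epsilon$ and $j_\epsilon$. The odd moments vanish by that proposition and Theorem \ref{thm:moments}.
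\end{proof}

\begin{rem} \label{rem:uniform}
Suppose that $M^{-1} \le |f_a| \le M$ for every value $a$ taken by $i$ or $j$. Then the same holds for $|f_{a'}|$, and the error in Theorem \ref{thm:main} is at most $D_lM^{3l}/N_F$, whatever the other entries of $F$ may be.
\end{rem}

\subsection{The large dimension limit}

Let $\beta_1, \beta_2, \ldots$ be positive numbers, and let $F(k)$ be the matrix $F_\rho^{(-1)}$ of size $2k+2$ with $\rho = (1, \beta_1^{-1}, \ldots, \beta_k^{-1})$. The limits in the next theorem are the standard generators of almost-periodic free Araki--Woods factors \cite{Sh}.

\begin{thm}[{\cite[Theorem 5.2]{BrKi}}] \label{thm:large-rank}
As $k \to \infty$, the family $(\sqrt{N_{F(k)}}\,u_{1,r+1})_{r=1}^k$ converges in distribution to a free family $(x_r)_{r \in \N}$ in which $x_r$ is $(1,\beta_r)$-generalized circular.
\end{thm}

\begin{proof}
The pairs $(1,r+1)$ lie in distinct two-point orbits, and $|f_1| = 1$ and $|f_{r+1}| = \beta_r$ for all $k \ge r$. For a fixed $\ast$-moment, Remark \ref{rem:uniform} therefore applies with $M$ independent of $k$, while $N_{F(k)} \ge 2k+2$.
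\end{proof}

\subsection{The limit in fixed dimension}

Fix $k \in \N$ and $\rho \in (0,1)^k$. For $0 < \gamma < 1$, let $F(\gamma)$ be the direct sum of the matrix $F_\rho^{(+1)}$ of size $2k$ and the matrix $\left(\begin{smallmatrix} 0 & \gamma \\ \gamma^{-1} & 0 \end{smallmatrix}\right)$.

\begin{thm}[{\cite[Theorem 5.4]{BrKi}}] \label{thm:large-qrank}
As $\gamma \to 0$, the family $\{\sqrt{N_{F(\gamma)}}\,u_{ij}\}_{i \in [k],\, j \in [2k]}$ converges in distribution to a free family of generalized circular elements $y_{ij}$. The left variance of $y_{ij}$ is $\rho_i^2$. Its right variance is $\rho_j^{-2}$ for $j \le k$ and $\rho_{j-k}^2$ for $j > k$.
\end{thm}

\begin{proof}
The matrix $F(\gamma)$ satisfies \eqref{eqn:F}, and the pairs in $[k] \times [2k]$ lie in distinct two-point orbits. The numbers $f_1, \ldots, f_{2k}$ do not depend on $\gamma$, and $N_{F(\gamma)} \ge \gamma^{-2}$. So Remark \ref{rem:uniform} applies again.
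\end{proof}

\subsection{A remark on operator norms}

For $O_N^+$, Brannan \cite{Br} used the property of rapid decay to show that the norms of polynomials in the rescaled generators also converge. The representation \eqref{eqn:model} gives this directly, and in the non-tracial case as well. We need one more fact, due to Coburn \cite{Co} for $d=1$ and to Cuntz \cite{Cu} for $d \ge 2$: any two $d$-tuples of isometries with mutually orthogonal ranges that do not span the whole space generate C$^\ast$-algebras that are isomorphic by a map matching the generators. See \cite{Sh26} for another use of such isometries to prove convergence of norms.

\begin{prop}
In Theorems \ref{thm:large-rank} and \ref{thm:large-qrank}, the norm of each $\ast$-polynomial in the rescaled generators, taken in the GNS representation of $h$, converges to the norm of the same polynomial in the operators \eqref{eqn:free-model}. The error is $O(N_F^{-1})$.
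\end{prop}

\begin{proof}
The component of top degree of $v_{i(1)j(1)} \cdots v_{i(n)j(n)}(\Omega \otimes \Omega)$ is a non-zero multiple of $S_{i(1)} \cdots S_{i(n)}\Omega \otimes S_{j(1)} \cdots S_{j(n)}\Omega$. These vectors span $K_n \otimes K_n$ by Lemma \ref{lem:shifts}(b). So $\Omega \otimes \Omega$ is cyclic, and \eqref{eqn:model} is the GNS representation of $\psi = h$.

Let $I$ consist of the indices occurring in the polynomial and their images under the involution. Up to relabelling, $I$ and the $f_i$ with $i \in I$ stay fixed as $F$ varies. Consider the row $L = (\sqrt{N_F}\,T_{ij})_{i,j \in I}$. By Lemma \ref{lem:shifts}(a) and \eqref{eqn:lambda}, $\|L^*L - 1\| = O(N_F^{-1})$. For large $N_F$, the row $L$ is therefore within $O(N_F^{-1})$ of $L(L^*L)^{-1/2}$. The entries of the latter row are isometries whose ranges are orthogonal to each other and to $\Omega \otimes \Omega$. By the fact above, a $\ast$-polynomial in them has the same norm as the corresponding polynomial in the $\ell(e_i \otimes e_j)$. Comparing \eqref{eqn:model} with \eqref{eqn:free-model} completes the proof.
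\end{proof}

\end{document}
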